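\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathscr{F}}

\title{A short proof of the boundary tests for\\
continuous-state polynomial branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
P.-S.~Li found integral tests that decide whether a continuous-state
polynomial branching process dies out, explodes or comes down from infinity,
together with the corresponding probabilities and mean times. We derive these
results, under his hypotheses, from one family of exponential martingales and
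Tonelli's theorem. Extinction and explosion are settled by the same argument.
The proof uses no time change, resolvent, scale function or Markov iteration.
A short construction of the process started at infinity is also given.
\end{abstract}

\section{Introduction}

For a continuous-state branching process, two integrals of the reciprocal of
the branching mechanism decide whether $0$ and $\infty$ are reached in finite
time; see Grey (1974) and Kawazu and Watanabe (1971). The classical proofs rest
on the branching property, which is lost when the rate of reproduction is a
nonlinear function of the population size. Discrete models with such rates were
studied by Chen (1997), Chen (2002) and Pakes (2007). Li (2019) introduced the
continuous model with rate $x^\theta$. His main result describes its behaviour
at the two boundaries, and is restated below as Theorems~\ref{hit}--\ref{tests},
Corollary~\ref{explicit} and Theorem~\ref{down}.

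Li's proof obtains the hitting probabilities from a L\'evy process by a Lamperti
transformation, and the tests from a formula for the resolvent. Three further
arguments, each iterating the Markov property with a comparison theorem, lead
from positive probability to almost sure or integrable hitting times. More
general rates were later treated by Li and Zhou (2018), B.~Li and Zhou (2021)
and Foucart et al.\ (2021), who use the time change and scale functions. The
martingale method of Li et al.\ (2019) covers a wider class of equations, but
gives only sufficient conditions for each behaviour.

The proof given here needs only It\^o's formula, martingale convergence,
optional stopping and Tonelli's theorem. Its two ingredients, exponential test
functions and the Gamma integral, are taken from Li (2019), and have discrete
forerunners in Chen (2002) and Pakes (2007). In particular, our argument that a
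divergent integral makes a boundary inaccessible is Li's, with a fixed time in
place of the resolvent. The new point is to apply the Gamma integral along each
path, over part of its range and up to a stopping time. This gives the almost
sure statements at once and removes all three iterations. The same martingales
give the hitting probabilities, so the L\'evy process is not needed either.

\subsection{Polynomial branching processes}

Fix $\theta>0$, $b\in\mathbb R$, $c\ge0$ and a measure $m$ on $(0,\infty]$ with
$\int(1\wedge z^2)\,m(dz)<\infty$. Write $a=m(\{\infty\})$ and
\[
\psi(\lambda)=-a+b\lambda+c\lambda^2
 +\int_{(0,\infty)}\big(e^{-\lambda z}-1+\lambda z1_{\{z\le1\}}\big)m(dz),
 \qquad\lambda\ge0 .
\]
As in Li (2019), $\psi$ is assumed to take a positive value, and we set
$q=\inf\{\lambda>0:\psi(\lambda)>0\}$. The function $\psi$ is convex and
continuous on $[0,\infty)$ and analytic on $(0,\infty)$. Hence it is negative
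on $(0,q)$, and positive and increasing on $(q,\infty)$. Moreover, $q=0$ if and
only if $a=0$ and $\psi'(0)\ge0$.

On a filtered space satisfying the usual hypotheses, take an $(\F_t)$-Brownian
motion $B$ and an $(\F_t)$-Poisson random measure $M$ with intensity
$ds\,m(dz)\,du$ on $(0,\infty)\times(0,\infty]\times(0,\infty)$. Let $\tilde M$
be its compensated version. For $x\in(0,\infty)$ the equation of the model is
\begin{align}\label{sde}
X_t=x&-b\int_0^tX_s^\theta\,ds+\sqrt{2c}\int_0^tX_s^{\theta/2}dB_s
 +\int_0^t\!\int_{(0,1]}\!\int_0^{X_{s-}^\theta}z\,\tilde M(ds,dz,du)\notag\\
 &+\int_0^t\!\int_{(1,\infty]}\!\int_0^{X_{s-}^\theta}z\,M(ds,dz,du).
\end{align}
A \emph{solution} is an adapted c\`adl\`ag process in $[0,\infty]$ that
satisfies \eqref{sde} up to each time $\zeta_n=\inf\{t:X_t\notin(1/n,n)\}$, and
equals $\lim_nX_{\zeta_n}$ from time $\tau=\lim_n\zeta_n$ on. It has no negative
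jumps, and $0$ and $\infty$ are traps. With $\tau_y=\inf\{t:X_t=y\}$ we have
$\tau=\tau_0\wedge\tau_\infty$.

Throughout, $X$ is any solution. We do not revisit the existence of solutions,
their continuity in law or their discrete approximation, for which see Li
(2019). The first statement is his Theorem~1.3.

\begin{theorem}\label{hit}
Almost surely $X_\infty=\lim_{t\to\infty}X_t$ exists and belongs to
$\{0,\infty\}$. We have $\P(X_\infty=0)=e^{-qx}$, and
$\P(\tau_y<\infty)=e^{-q(x-y)}$ for $0<y\le x$.
\end{theorem}

\subsection{Mean hitting times}

Put $h_x(\lambda)=(e^{-qx}-e^{-\lambda x})/\psi(\lambda)$ for $\lambda\ne q$.
The next statement contains Theorems~1.5 and~1.6 and Corollary~1.7 of Li (2019).
Both sides of each formula may be infinite.

\begin{theorem}\label{mean}
For $0\le y\le x$,
\begin{equation}\label{mean1}
\E(\tau_y\wedge\tau_\infty)=\frac1{\Gamma(\theta)}\int_0^\infty
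 \frac{e^{-q(x-y)-\lambda y}-e^{-\lambda x}}{\psi(\lambda)}\,
 \lambda^{\theta-1}d\lambda .
\end{equation}
The case $y=0$ gives $\E\tau$, which splits into
\begin{align}
\E(\tau_0;X_\infty=0)&=\frac1{\Gamma(\theta)}\int_0^\infty
 h_x(\lambda+q)\,\lambda^{\theta-1}d\lambda,\label{mean2}\\
\E(\tau_\infty;X_\infty=\infty)&=\frac1{\Gamma(\theta)}\int_0^\infty
 [h_x(\lambda)-h_x(\lambda+q)]\,\lambda^{\theta-1}d\lambda.\label{mean3}
\end{align}
\end{theorem}

\subsection{Tests for extinction and explosion}

The following theorem and its corollary contain Theorems~1.8 and~1.10 and
Corollary~1.9 of Li (2019).

\begin{theorem}\label{tests}
{\rm(1)} Let $\varepsilon>q$. Then $\P(\tau_0<\infty)>0$ if and only if
\[
\int_\varepsilon^\infty\frac{\lambda^{\theta-1}}{\psi(\lambda)}\,d\lambda<\infty,
\]
and in that case $\P(\tau_0<\infty)=\P(X_\infty=0)=e^{-qx}$.

{\rm(2)} If $q=0$, then $\tau_\infty=\infty$ a.s. If $0<\varepsilon<q$, then
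$\P(\tau_\infty<\infty)>0$ if and only if
\begin{equation}\label{expl}
\int_0^\varepsilon\frac{\lambda^{\theta-1}}{-\psi(\lambda)}\,d\lambda<\infty,
\end{equation}
and in that case $\P(\tau_\infty<\infty)=\P(X_\infty=\infty)=1-e^{-qx}$.
\end{theorem}

\begin{corollary}\label{explicit}
{\rm(1)} Extinction has probability zero if $\theta\ge2$, and positive
probability if $\theta<2$ and $c>0$.

{\rm(2)} For $\theta>1$, explosion has probability zero exactly when $a=0$ and
$\psi'(0)\ge0$. For $\theta\le1$, it has probability zero exactly when $a=0$
and either $\psi'(0)>-\infty$, or $\psi'(0)=-\infty$ and \eqref{expl} fails.
\end{corollary}

\subsection{Coming down from infinity}

Let $q=0$. Following Li (2019), consider solutions $X^x$ that are driven by the
same $B$ and $M$ and are nondecreasing in the initial value $x$. The hitting
time $\tau_y^x$ of $y$ by $X^x$ is then nondecreasing in $x\ge y$. Define
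\[
\tau_y^\infty=\lim_{x\to\infty}\tau_y^x,\qquad
H(y)=\frac1{\Gamma(\theta)}\int_0^\infty
 \frac{e^{-\lambda y}}{\psi(\lambda)}\,\lambda^{\theta-1}d\lambda\in(0,\infty],
 \qquad y>0 .
\]
By monotonicity, limits in $x$ may be taken along the integers. The next theorem
contains Li's Theorem~1.11 and Corollary~1.12. The inequality in \eqref{bound}
is a quantitative form of its one difficult implication.

\begin{theorem}\label{down}
Let $q=0$. For all $y,t\in(0,\infty)$,
\begin{equation}\label{bound}
\E\tau_y^\infty=H(y),\qquad \P(\tau_y^\infty\le t)\le t/H(y).
\end{equation}
The following are equivalent, and they imply that $\tau_y^\infty\to0$ a.s.\ as
$y\to\infty$:
\begin{enumerate}
\item[\rm(i)] $\P(\tau_y^\infty<\infty)>0$ for all $y>0$;
\item[\rm(ii)] $\P(0<\tau_y^\infty<\infty)=1$ for all $y>0$;
\item[\rm(iii)] $\E\tau_y^\infty<\infty$ for all $y>0$;
\item[\rm(iv)] $\int_0^\varepsilon\lambda^{\theta-1}\psi(\lambda)^{-1}d\lambda
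 <\infty$ for all $\varepsilon>0$.
\end{enumerate}
\end{theorem}

\subsection{The process started at infinity}

A \emph{solution from $\infty$} is an adapted real-valued c\`adl\`ag process
$(Y_t)_{t>0}$ such that $Y\ge0$, $Y_t\to\infty$ as $t\downarrow0$, and the
increments of $Y$ obey \eqref{sde} on $[r,\infty)$ for every $r>0$. As a
supplement we reprove Li's Theorem~1.13. None of the preceding results depends
on it.

\begin{theorem}\label{start}
Assume $q=0$ and {\rm(iv)}. Then $X^\infty=\lim_{x\to\infty}X^x$ is the pathwise
unique solution from $\infty$, it first hits $y>0$ at time $\tau_y^\infty$, and
$\sup_{t\ge0}|e^{-X_t^x}-e^{-X_t^\infty}|\to0$ a.s.\ as $x\to\infty$.
\end{theorem}

\begin{example}
Take $\psi(\lambda)=\lambda^\alpha$ with $1<\alpha\le2$. The process never
explodes, dies out exactly when $\theta<\alpha$, and comes down from infinity
exactly when $\theta>\alpha$. In the last case
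$H(y)=y^{\alpha-\theta}\Gamma(\theta-\alpha)/\Gamma(\theta)$.
\end{example}

Section~2 contains the two identities on which the proof rests. Sections~3, 4
and~5 apply them to the mean times, to extinction and explosion, and to coming
down from infinity. Section~6 proves the supplement.

\section{Exponential martingales}

For $\lambda>0$ and $t\in[0,\infty]$ set
\[
A_t(\lambda)=\int_0^tX_s^\theta e^{-\lambda X_s}\,ds .
\]
The functions $e^{-\lambda z}$ and $z^\theta e^{-\lambda z}$ are given the value
$0$ at $z=\infty$, so both are bounded and continuous on $[0,\infty]$.

\begin{lemma}\label{key}
Almost surely $X_\infty$ exists and belongs to $\{0,\infty\}$. For every
positive $\lambda\ne q$ and every stopping time $\sigma\le\infty$,
\begin{equation}\label{A}
\E A_\sigma(\lambda)=\frac{\E e^{-\lambda X_\sigma}-e^{-\lambda x}}{\psi(\lambda)}
 \le\frac1{|\psi(\lambda)|}.
\end{equation}
If $q>0$, then $e^{-qX_t}$ is a martingale.
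\end{lemma}

\begin{proof}
Let $N_t=e^{-\lambda X_t}-\psi(\lambda)A_t(\lambda)$, for any $\lambda>0$. By
It\^o's formula, $N_{t\wedge\zeta_n}$ is a local martingale. On bounded time
intervals it is bounded uniformly in $n$, and it tends to $N_t$ as
$n\to\infty$. So $N$ is a martingale. Taking $\lambda=q$ gives the last claim.

For $\lambda\ne q$, taking expectations gives \eqref{A} at constant times. Hence
$A_\infty(\lambda)$ is integrable, and $N$ is dominated by the integrable
variable $1+|\psi(\lambda)|A_\infty(\lambda)$. Thus $N_t$ converges a.s., and so
does $X_t$ in $[0,\infty]$. Optional stopping gives \eqref{A} for every
$\sigma$. Finally, a limit $X_\infty\in(0,\infty)$ would make
$A_\infty(\lambda)$ infinite.
\end{proof}

The second identity holds path by path. For an interval $I\subset(0,\infty)$,
Tonelli's theorem and the substitution $u=\lambda X_s$ give
\begin{equation}\label{G}
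\int_IA_\sigma(\lambda)\,\lambda^{\theta-1}d\lambda
 =\int_0^{\sigma\wedge\tau}g_I(X_s)\,ds,
 \qquad\text{where}\quad g_I(z)=\int_{zI}u^{\theta-1}e^{-u}du .
\end{equation}
For $I=(0,\infty)$ this reads
\begin{equation}\label{T}
\int_0^\infty A_\sigma(\lambda)\,\lambda^{\theta-1}d\lambda
 =\Gamma(\theta)\,(\sigma\wedge\tau).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{hit}]
Let $0\le y\le x$. Since $X$ has no negative jumps and
$X_\infty\in\{0,\infty\}$, we have $X_{\tau_y}\in\{y,\infty\}$. The number
$p=\P(X_{\tau_y}=y)$ equals $\P(\tau_y<\infty)$ if $y>0$, and
$\P(X_\infty=0)$ if $y=0$. By \eqref{A},
\begin{equation}\label{Ay}
0\le\E A_{\tau_y}(\lambda)
 =\frac{p\,e^{-\lambda y}-e^{-\lambda x}}{\psi(\lambda)} .
\end{equation}
So $p\ge e^{-\lambda(x-y)}$ for $\lambda>q$, and $p\le e^{-\lambda(x-y)}$ for
$0<\lambda<q$. Letting $\lambda\to q$ gives $p=e^{-q(x-y)}$. (When $q=0$, the
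upper bound is $p\le1$.)
\end{proof}

\section{Mean hitting times}

\begin{proof}[Proof of Theorem~\ref{mean}]
Take expectations in \eqref{T} with $\sigma=\tau_y$ and insert \eqref{Ay}. This
is \eqref{mean1}.

Next, $\P(X_\infty=0\mid\F_s)=e^{-qX_s}$. For $q>0$ this holds because
$e^{-qX_s}$ is a bounded martingale with limit $1_{\{X_\infty=0\}}$, and for
$q=0$ both sides equal $1$. Since $\E A_\infty(\lambda)=h_x(\lambda)<\infty$ by
\eqref{A}, it follows that
\begin{align*}
\E(A_\infty(\lambda);X_\infty=0)&=\E A_\infty(\lambda+q)=h_x(\lambda+q),\\
\E(A_\infty(\lambda);X_\infty=\infty)&=h_x(\lambda)-h_x(\lambda+q).
\end{align*}
For $w\in\{0,\infty\}$ we have $\tau=\tau_w$ on $\{X_\infty=w\}$. Integrating
\eqref{T} with $\sigma=\infty$ over these two events gives \eqref{mean2} and
\eqref{mean3}.
\end{proof}

\section{Tests for extinction and explosion}

\begin{proof}[Proof of Theorem~\ref{tests}]
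If $q=0$, then $X_\infty=0$ a.s., so there is no explosion. The two tests are
proved together. In (1) let $w=0$ and $I=(\varepsilon,\infty)$. In (2) let
$w=\infty$ and $I=(0,\varepsilon)$. Put
$J=\int_I\lambda^{\theta-1}|\psi(\lambda)|^{-1}d\lambda$.

Suppose $J<\infty$. By \eqref{G} and \eqref{A} with $\sigma=\infty$,
\[
\E\int_0^\tau g_I(X_s)\,ds\le J<\infty .
\]
As $z\to w$, the interval $zI$ increases to $(0,\infty)$, so
$g_I(z)\to\Gamma(\theta)$. The integral is therefore infinite on
$\{X_\infty=w,\ \tau=\infty\}$, and this event is null. Hence
$\{\tau_w<\infty\}=\{X_\infty=w\}$ a.s., and Theorem~\ref{hit} gives the stated
probability, which is positive.

Suppose $J=\infty$. By \eqref{T} and \eqref{A} with $\sigma=t$,
\[
\int_I\big|\E e^{-\lambda X_t}-e^{-\lambda x}\big|\,
 \frac{\lambda^{\theta-1}}{|\psi(\lambda)|}\,d\lambda\le\Gamma(\theta)\,t .
\]
The divergence of $J$ occurs at the end of $I$ other than $\varepsilon$, that
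is, at $\infty$ in (1) and at $0$ in (2). At that end the first factor tends to
$\P(X_t=w)$. So $\P(X_t=w)=0$ for every $t$, and $\tau_w=\infty$ a.s.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{explicit}]
Part (1) follows from the bounds
$c\lambda^2+b\lambda-m((1,\infty])\le\psi(\lambda)\le C\lambda^2$, valid for
$\lambda\ge1$. For (2), if $a>0$ then $\psi(0)<0$, so $q>0$ and \eqref{expl}
holds. If $a=0$ and $\psi'(0)\ge0$, then $q=0$. Otherwise $q>0$ and
$-\psi(\lambda)/\lambda\to-\psi'(0)\in(0,\infty]$ as $\lambda\downarrow0$. Then
\eqref{expl} holds if $\theta>1$, and fails if $\theta\le1$ and
$\psi'(0)>-\infty$.
\end{proof}

\section{Coming down from infinity}

\begin{proof}[Proof of Theorem~\ref{down}]
There is no explosion, so \eqref{mean1} and monotone convergence give
$\E\tau_y^\infty=H(y)$. Put $p=\P(\tau_y^\infty\le t)$. For $x>y$ and
$\sigma=t\wedge\tau_y^x$ we have
$\E e^{-\lambda X^x_\sigma}\ge p\,e^{-\lambda y}$. By \eqref{T} and \eqref{A},
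\[
\Gamma(\theta)\,t\ge\int_0^\infty
 \frac{(p\,e^{-\lambda y}-e^{-\lambda x})^+}{\psi(\lambda)}\,
 \lambda^{\theta-1}d\lambda .
\]
If $p>0$, the right side increases to $p\,\Gamma(\theta)H(y)$ as $x\to\infty$.
This proves \eqref{bound}, and with it (i)$\Rightarrow$(iii). The implications
(iii)$\Rightarrow$(ii)$\Rightarrow$(i) hold because
$\tau_y^\infty\ge\tau_y^{x}>0$ for $x>y$. Since $\psi$ is positive and
increasing, $H(y)<\infty$ is equivalent to (iv). Under (iv), dominated
convergence gives $H(y)\to0$ as $y\to\infty$. As $\tau_y^\infty$ is
nonincreasing in $y$, it tends to $0$ a.s.
\end{proof}

This completes the proof of the main result.

\section{The process started at infinity}

Assume $q=0$ and (iv). Then $\theta>1$, because
$\psi(\lambda)\le\lambda\psi(1)$ on $[0,1]$. Also
$\beta:=\psi'(0)=b-\int_{(1,\infty)}z\,m(dz)\ge0$, so
$\int(z\wedge z^2)\,m(dz)<\infty$. Solutions have bounded paths by
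Theorem~\ref{hit}, and the coefficients vanish at $0$. So at all times
\begin{equation}\label{comp}
dX_t=-\beta X_t^\theta\,dt+\sqrt{2c}\,X_t^{\theta/2}dB_t
 +\int_{(0,\infty)}\!\int_0^{X_{t-}^\theta}z\,\tilde M(dt,dz,du).
\end{equation}
The next lemma is the argument of Yamada and Watanabe (1971), as adapted to
monotone jump coefficients by Fu and Li (2010). It takes the place of the
Gronwall estimates in Li (2019).

\begin{lemma}\label{max}
Let $X$ and $Y$ be nonnegative real-valued c\`adl\`ag adapted processes that
satisfy \eqref{comp} from a finite stopping time $S$ on. For $\delta>0$,
\[
\P\Big(\sup_{t\ge S}(X_t-Y_t)>\delta\,\Big|\,\F_S\Big)\le(X_S-Y_S)^+/\delta .
\]
In particular, if $X_S\le Y_S$ then $X\le Y$ from time $S$ on.
\end{lemma}

\begin{proof}
Shift time so that $S=0$. Put $D=X-Y$, $R=X^\theta-Y^\theta$ and
$\phi(v)=(v+\sqrt{v^2+\eta^2})/2$ with $\eta>0$. Then $0\le\phi'\le1$,
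$|v|\phi''(v)\le1$, and $\phi''$ decreases in $|v|$. The jumps of $D$ have size
$z\operatorname{sgn}D$ and rate $|R|\,m(dz)$, so they lead away from $0$. Also
$(X^{\theta/2}-Y^{\theta/2})^2\le|R|$. By It\^o's and Taylor's formulas,
$\phi(D)$ is a local martingale plus a drift whose density is at most
\[
K=\beta R^-\phi'(D)
 +|R|\Big(c\,\phi''(D)+\int z\wedge\big(z^2\phi''(D)\big)\,m(dz)\Big).
\]
Before the time $U_n$ at which $X\vee Y$ first exceeds $n$, we have
$|R|\le\theta n^{\theta-1}|D|$. There $K$ is bounded uniformly in $\eta$, and
$K\to0$ as $\eta\to0$. Let $U$ be the first time at which $D>\delta$. Stopped at
$t\wedge U\wedge U_n$, the local martingale is bounded below, hence is a
supermartingale. Since $\phi(v)\ge v^+$,
\[
\delta\,\P(U\le t\wedge U_n\mid\F_0)
 \le\phi(D_0)+\E\Big(\int_0^{t\wedge U_n}K_s\,ds\,\Big|\,\F_0\Big).
\]
Let $\eta\to0$, and then $t,n\to\infty$.
\end{proof}

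No jump starts from $0$, and the lemma with $Y\equiv0$ shows that $0$ is a trap
for \eqref{comp}. Thus the earlier results apply to any process as in the lemma
that starts from a fixed positive value.

\begin{proof}[Proof of Theorem~\ref{start}]
\emph{Existence and convergence.} Fix $r>0$. For $x>y$, the right side of
\eqref{A} is nondecreasing in $\sigma$, so
\[
\E e^{-\lambda X_r^x}\ge\E\exp\big(-\lambda X^x_{r\wedge\tau_y^x}\big)
 \ge e^{-\lambda y}\,\P(\tau_y^\infty\le r).
\]
Letting $x\to\infty$, $\lambda\to0$ and $y\to\infty$ in turn shows that
$X_r^\infty<\infty$ a.s. Apply Lemma~\ref{max} to $X^k$ and $X^n$ at time $r$,
and let $k\to\infty$. This gives
\[
\P\Big(\sup_{t\ge r}(X_t^\infty-X_t^n)>\delta\Big)
 \le\E\Big(1\wedge\frac{X_r^\infty-X_r^n}{\delta}\Big)\to0\qquad(n\to\infty).
\]
By monotonicity, $X^n\to X^\infty$ uniformly on $[r,\infty)$ a.s. So $X^\infty$
is c\`adl\`ag there, and satisfies \eqref{comp} by dominated convergence for
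stochastic integrals. For $n>k$ we have $X^\infty\ge X^n>k$ on the nonempty
interval $[0,\tau_k^{k+1})$. Hence $X_t^\infty\to\infty$ as $t\downarrow0$, and
$|e^{-X^n}-e^{-X^\infty}|\le e^{-k}$ on that interval. Since $k$ is arbitrary,
the stated uniform convergence follows.

\emph{Hitting times and uniqueness.} Let $Y$ be any solution from $\infty$, and
let $T_y$ be its hitting time of $y>0$. Since $Y$ is finite and has no negative
jumps, $T_k\downarrow0$ as $k\to\infty$. For $k>y$, formula \eqref{mean1}
applied to $Y_{T_k+\,\cdot}$ gives
\[
\E(T_y-T_k;\,T_k<\infty)=\big(H(y)-H(k)\big)\,\P(T_k<\infty).
\]
Letting $k\to\infty$, we get $\E T_y=H(y)=\E\tau_y^\infty<\infty$. Next,
$Y_r\ge X_r^n$ for all sufficiently small $r$, so Lemma~\ref{max} at rational
times gives $Y\ge X^n$ on $(0,\infty)$. Thus $T_y\ge\tau_y^\infty$, and the
equality of the means forces $T_y=\tau_y^\infty$ a.s. Any two solutions from
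$\infty$ therefore agree at time $\tau_k^\infty$, and by Lemma~\ref{max} they
agree afterwards. Since $\tau_k^\infty\to0$, they coincide.
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Chen, A. (2002). Uniqueness and extinction properties of generalised
Markov branching processes. \emph{J. Math. Anal. Appl.} 274, 482--494.
\item Chen, R.-R. (1997). An extended class of time-continuous branching
processes. \emph{J. Appl. Probab.} 34, 14--23.
\item Foucart, C., Li, P.-S. and Zhou, X. (2021). Time-changed spectrally
positive L\'evy processes started from infinity. \emph{Bernoulli} 27,
1291--1318. arXiv:1901.10689.
\item Fu, Z. and Li, Z. (2010). Stochastic equations of non-negative processes
with jumps. \emph{Stochastic Process. Appl.} 120, 306--330.
\item Grey, D.R. (1974). Asymptotic behaviour of continuous time, continuous
state-space branching processes. \emph{J. Appl. Probab.} 11, 669--677.
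\item Kawazu, K. and Watanabe, S. (1971). Branching processes with immigration
and related limit theorems. \emph{Theory Probab. Appl.} 16, 36--54.
\item Li, B. and Zhou, X. (2021). On the explosion of a class of
continuous-state nonlinear branching processes. \emph{Electron. J. Probab.} 26,
no.~148.
\item Li, P.-S. (2019). A continuous-state polynomial branching process.
\emph{Stochastic Process. Appl.} 129, 2941--2967. arXiv:1609.09593.
\item Li, P.-S., Yang, X. and Zhou, X. (2019). A general continuous-state
nonlinear branching process. \emph{Ann. Appl. Probab.} 29, 2523--2555.
\item Li, P.-S. and Zhou, X. (2018). Integral functionals for spectrally
positive L\'evy processes. arXiv:1809.05759.
\item Pakes, A.G. (2007). Extinction and explosion of nonlinear Markov branching
processes. \emph{J. Aust. Math. Soc.} 82, 403--428.
\item Yamada, T. and Watanabe, S. (1971). On the uniqueness of solutions of
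stochastic differential equations. \emph{J. Math. Kyoto Univ.} 11, 155--167.
\end{list}

\end{document}
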